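\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\p{\mathbb P}
\def\R{\mathbb R}
\def\I{\mathbf 1}
\def\e{\mathrm e}
\def\eps{\varepsilon}
\def\T{\mathcal T}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Escape rates for exponentially mixing diffeomorphisms]{Escape rates and tails of hitting times for exponentially mixing diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Escape rates, Hitting Time Statistics, Extremal Index, decay of correlations}
\subjclass[2020]{37A25, 37A50, 37D25, 60G70}

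\begin{abstract}
We estimate, at all times, the probability that an orbit of an exponentially mixing volume preserving $C^2$ diffeomorphism has not yet entered a small hole. No hyperbolicity, Markov structure or spectral gap is assumed. The escape rate through a small ball is shown to be comparable to its measure, uniformly in the centre, and the ratio of the two is asymptotically at most the extremal index. The opposite inequality holds up to an error term which does not depend on the hole. This term is negligible when the derivative has exponential large deviations, in which case the local escape rate equals the extremal index.
\end{abstract}

\maketitle

\section{Introduction}

How long can an orbit of a chaotic system stay away from a small set? On the time scale given by the inverse of the measure of the set, this is the subject of Hitting Time Statistics (HTS) and Extreme Value Laws (EVL). If instead the set is kept fixed and time goes to infinity, it is the subject of open dynamical systems, where the set is called a hole and the quantity of interest is the exponential rate at which mass leaks through it \cite{DY06}. One expects the two regimes to be governed by the same number, namely the measure of the hole multiplied by the Extremal Index (EI), which accounts for clustering.

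A guiding aim of the dynamical theory of extremes has been to deduce such statements from decay of correlations, without reference to the mechanism which produces it. Freitas, Freitas and Todd \cite{FFT15} did this for systems with decay of correlations against $L^1$ observables. Their error terms are uniform in time, and they give one of the two inequalities between the escape rate and the EI. That mixing assumption, however, is not satisfied by any non-trivial invertible system. Here we treat diffeomorphisms, and we assume only that correlations between two Lipschitz observables decay exponentially.

\subsection{A more technical introduction}

Let $f:M\to M$ preserve a probability measure $\p$. The first hitting time to $U\subset M$ is $r_U(x)=\inf\{j\ge1:f^jx\in U\}$. If $U=\{\varphi>u\}$ for some observable $\varphi$, then $\p(r_U>n)$ is also the probability that the maximum of $n$ consecutive observations does not exceed $u$. The lower and upper \emph{escape rates} through $U$ are
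\[
\underline{\mathfrak e}(U)=\liminf_{n\to\infty}-\frac1n\log\p(r_U>n),\qquad
\overline{\mathfrak e}(U)=\limsup_{n\to\infty}-\frac1n\log\p(r_U>n).
\]
For balls $B_r(\zeta)$ shrinking to a point with EI $\theta$, the expected behaviour is
\begin{equation}\label{eq:expected}
\lim_{r\to0}\frac{\underline{\mathfrak e}(B_r(\zeta))}{\p(B_r(\zeta))}
=\lim_{r\to0}\frac{\overline{\mathfrak e}(B_r(\zeta))}{\p(B_r(\zeta))}=\theta.
\end{equation}

Formulas of this kind were obtained for the doubling map in \cite{BY11}, and by perturbing a transfer operator with a spectral gap in \cite{KL09,FP12,K12,PU17}. They were carried over to non-uniformly expanding maps by inducing in \cite{BDT18}, and to $\phi$-mixing systems in \cite{HY20,DHY21}. In all these settings the dependence between past and future can be measured relative to the mass which has survived. Decay of correlations gives only an absolute error. It also involves the regularity of the observables, and that of $\{r_U>n\}$ deteriorates exponentially with $n$. Arguments based on it therefore typically end with stretched exponential bounds, as in \cite{AFLV11}, and these say nothing about escape rates.

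Exponential mixing has been applied to this problem for diagonalisable flows on homogeneous spaces, where the geometry is explicit. Kadyrov \cite{Kad15} and Kleinbock and Mirzadeh \cite{KM20} showed that the orbits avoiding a ball $B$ of radius $r$ form a set of codimension at least $c\,\p(B)/\log(1/r)$. The logarithm is expected to be superfluous, see \cite[Section 9.1]{KM20}.

For general diffeomorphisms, Dolgopyat, Fayad and Liu \cite{DFL22} proved Poisson laws on the time scale $1/\p(U)$, assuming exponential mixing of all orders. Dolgopyat, Kanigowski and Rodriguez Hertz \cite{DKR24} showed that exponential mixing implies the Bernoulli property. Their proof uses Pesin theory, and so it controls all orbits outside a set of small measure. The orbits which avoid a hole for a long time form a set of exponentially small measure, which could lie entirely inside that exceptional set.

We show that, for every exponentially mixing volume preserving $C^2$ diffeomorphism,
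\[
c\,\p(B)\le\underline{\mathfrak e}(B)\le\overline{\mathfrak e}(B)\le(\theta_B+o(1))\,\p(B)
\]
uniformly over small balls $B$, where $\theta_B$ is the EI at the scale of $B$. This comes from estimates which hold at all times and for holes of general shape. We obtain \eqref{eq:expected} itself under one further condition, which concerns the derivative and not the hole. We do not know whether that condition can be removed.

\subsection{Structure of the paper}

Section~\ref{sec:results} contains the conditions and the main results, Theorems~\ref{thm:main}, \ref{thm:sharp} and \ref{thm:blocks} and Corollary~\ref{cor:zero}. Section~\ref{sec:prep} collects preparatory lemmas, and in Section~\ref{sec:block} we develop a blocking argument along unstable discs. In Section~\ref{sec:order} we prove Theorem~\ref{thm:blocks} and the upper bound in Theorem~\ref{thm:main}. The two estimates with the sharp exponent are proved in Section~\ref{sec:sharp}. Section~\ref{sec:appl} deals with balls and with some classes of examples.

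\section{Escape rates under decay of correlations alone}\label{sec:results}

\subsection{The system and the holes}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $d\ge2$, $\p$ is its normalised volume, and $f$ is a $C^2$ diffeomorphism of $M$ which preserves $\p$ and satisfies the following.

\begin{condition}[EM]
There are $C,\gamma>0$ such that, for all Lipschitz $\phi,\psi$ and $n\ge0$,
\[
\left|\int\phi\,(\psi\circ f^n)\,d\p-\int\phi\,d\p\int\psi\,d\p\right|\le C\e^{-\gamma n}\|\phi\|_{\rm Lip}\|\psi\|_{\rm Lip}.
\]
\end{condition}

By smoothing, it makes no difference to use H\"older or $C^r$ norms here. We write $F^{[\rho]}$ for the open $\rho$-neighbourhood of a set $F$. Fix $\kappa\ge3$. A \emph{hole} is a non-empty open set $U$ such that
\begin{equation}\label{eq:hole}
\p\big((\partial U)^{[\rho]}\big)\le\p(U)^3\qquad\text{for }\rho=\p(U)^\kappa.
\end{equation}
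Small balls are holes, and so are thin tubular neighbourhoods of closed submanifolds if $\kappa$ is large. Following O'Brien's formula, in the form used in \cite{FFT15}, we put
\[
q_U=\lceil\log^2\p(U)\rceil,\qquad A_U=U\cap\{r_U>q_U\},\qquad\theta_U=\frac{\p(A_U)}{\p(U)}.
\]
Thus a visit to $A_U$ is the last visit to $U$ in a cluster. The EI at $\zeta$ is $\theta(\zeta)=\lim_{r\to0}\theta_{B_r(\zeta)}$, when the limit exists.

\begin{proposition}\label{prop:balls}
\begin{enumerate}
\item[(a)] There is $c>0$ such that $\theta_B\ge c$ for all sufficiently small balls $B$.
\item[(b)] We have $\theta(\zeta)=1$ for almost every $\zeta$.
\item[(c)] If $f$ is Anosov or partially hyperbolic, then $\theta(\zeta)=1$ at every non-periodic point. If $\zeta$ has prime period $p$, then $\theta(\zeta)$ is the proportion of the unit ball of $T_\zeta M$ occupied by the vectors $v$ with $|Df^{jp}v|\ge1$ for all $j\ge1$.
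\end{enumerate}
\end{proposition}

\subsection{Main results}

Our first theorem needs nothing beyond (EM).

\begin{theorem}\label{thm:main}
There are $c,C>0$ such that, for every $\eps>0$, every hole $U$ of sufficiently small measure, and all $n\ge0$,
\[
C^{-1}\,\e^{-(1+\eps)\,\theta_U\,n\p(U)}\le\p(r_U>n)\le C\,\e^{-c\,\theta_U\,n\p(U)}.
\]
The required smallness of $\p(U)$ depends only on $f$, $\kappa$ and $\eps$.
\end{theorem}

The second theorem identifies the only orbits which can prevent $c$ from being close to~$1$. Let $\chi_1\ge\dots\ge\chi_d$ be the Lyapunov exponents of $\p$. Let $d^u$ be the number of positive ones and $h$ their sum. By \cite[Proposition 1.3]{DKR24}, condition (EM) implies $d^u\ge1$. For $\alpha>0$ define
\[
\mathcal E_n(\alpha)=\p\left(\big\|\wedge^{d^u}Df^n\big\|<\e^{(h-\alpha)n}\right).
\]

\begin{theorem}\label{thm:sharp}
For every $\eps>0$ there are $\alpha,C_\eps>0$ such that, for every hole $U$ of sufficiently small measure and all $n\ge0$,
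\[
\p(r_U>n)\le C_\eps\,\e^{-(1-\eps)\,\theta_U\,n\p(U)}+\mathcal E_n(\alpha).
\]
\end{theorem}

The error term $\mathcal E_n(\alpha)$ tends to $0$ as $n\to\infty$, by the subadditive ergodic theorem.

Both upper bounds rely on the next result. It says that consecutive blocks of length $N$ satisfy the Chernoff bound that independent blocks would, with constants which do not depend on $N$. This uniformity is what allows us to take $N$ of the order of $1/\p(A_U)$. The constant $\Gamma$ depends only on $f$ and is fixed in Section~\ref{ssec:planes}.

\begin{theorem}\label{thm:blocks}
For all $\eps,b>0$ there are $p,N_0>0$ with the following property. If $N\ge N_0$ and $\psi:M\to[0,1]$ is $\e^{2\Gamma N}$-Lipschitz with $\int\psi\,d\p\le p$, then
\[
\p\left(\sum_{l=0}^{Q-1}\psi\circ f^{lN}\ge\eps Q\right)\le\e^{-bQ}\qquad\text{for all }Q\ge1.
\]
\end{theorem}

\begin{remark}
The local step of the proofs is to thicken an unstable disc along finite time centre-stable leaves and to apply (EM) to the resulting tube. This idea is taken from \cite{DKR24}. The discs are found at hyperbolic times, in the spirit of \cite{Pl72,ABV00}. The main new point is the treatment of orbits for which Pesin theory gives no information. In Section~\ref{sec:order} we argue by downward induction on the finite time expansion rate. An orbit is cut into pieces at the scales where a piece first expands noticeably more than the whole. Such pieces are rare by the inductive hypothesis. Above these scales almost no expansion is lost, so unstable discs exist there, and they make the rare pieces nearly independent.
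\end{remark}

\subsection{Escape rates in the zero-hole limit}

The following condition is one half of the large deviations property for cocycles studied in \cite{GS19}. Examples are given in Section~\ref{ssec:examples}.

\begin{condition}[LD]
For every $\alpha>0$, the sequence $\mathcal E_n(\alpha)$ decays exponentially fast.
\end{condition}

\begin{corollary}\label{cor:zero}
There is $c>0$ such that, uniformly over balls $B$ of radius $r\to0$,
\[
c\le\frac{\underline{\mathfrak e}(B)}{\p(B)}\le\frac{\overline{\mathfrak e}(B)}{\p(B)}\le\theta_B+o(1).
\]
If {\rm(LD)} holds, then
\[
\frac{-\log\p(r_U>n)}{\theta_U\,n\p(U)}\longrightarrow1
\]
whenever the hole $U$ and the time $n$ vary so that $\p(U)\to0$ and $\theta_Un\p(U)\to\infty$. In that case \eqref{eq:expected} holds at every point where the EI exists, and so with $\theta=1$ almost everywhere.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:balls}(a). Under (LD), for fixed $\alpha$ we have $\mathcal E_n(\alpha)\le C_\alpha\e^{-n\p(U)}$ once $\p(U)$ is small. The rest then follows from Theorems~\ref{thm:main} and \ref{thm:sharp} and Proposition~\ref{prop:balls}(b).
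\end{proof}

\begin{remark}
The second statement covers the regimes between HTS and escape rates which were introduced in \cite{BDT18}. We do not claim that $\underline{\mathfrak e}(U)=\overline{\mathfrak e}(U)$ for a fixed hole, and we obtain no rate for the convergence as $\p(U)\to0$.
\end{remark}

\section{Preparatory lemmas}\label{sec:prep}

\subsection{Hitting probabilities within one block}

For a hole $U$, let $U^+$ and $U^-$ be the sets obtained by adding to $U$ and removing from $U$ the neighbourhood of $\partial U$ in \eqref{eq:hole}. The symbol $o(1)$ refers to the limit $\p(U)\to0$.

\begin{lemma}\label{lem:one}
If $\tau>0$ is fixed and $N\p(A_U)=\tau+o(1)$, then
\[
\p(r_{U^+}\le N)\le\tau+o(1)\qquad\text{and}\qquad\p(r_{U^-}>N)\le\frac1{1+\tau}+o(1).
\]
\end{lemma}

\begin{proof}
Write $\mu=\p(U)$, $q=q_U$ and $A=A_U$. As observed in \cite{FFT15}, the last visit to $U$ up to time $n$ is either a visit to $A$ or takes place during the last $q$ steps. Hence
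\begin{equation}\label{eq:last}
\p(r_U\le n)\le n\p(A)+q\mu.
\end{equation}
By \eqref{eq:hole}, both $\I_U$ and $\I_{M\setminus U}$ have $\mu^{-\kappa}$-Lipschitz majorants, with values in $[0,1]$, which are within $\mu^3$ of them in $L^1$. So (EM) gives $\p(U\cap f^{-j}U)\le2\mu^2$ for $j\ge q$. The Bonferroni inequality at the times $q,2q,\dots,4q^2$ shows that $\p(r_U\le4q^2)\ge2q\mu$. Then \eqref{eq:last} yields $\p(A)\ge\mu/(4q)$. In particular $N\mu^3=o(1)$, so it is enough to prove the lemma for $U$ in place of $U^\pm$. The first estimate now follows from \eqref{eq:last}.

The probability $\p(A\cap f^{-j}A)$ vanishes for $1\le j\le q$ and is at most $2\mu^2$ for $q<j\le q^2$. Multiplying $q+1$ of the above majorants, we get a majorant of $\I_A$ with Lipschitz constant $\e^{O(q)}$ and $L^1$ error $(q+1)\mu^3$. Hence $\p(A\cap f^{-j}A)\le(1+o(1))\p(A)^2$ for $j>q^2$. It follows that $S=\sum_{j=1}^N\I_A\circ f^j$ has mean $\tau+o(1)$ and second moment at most $\tau+\tau^2+o(1)$. By the Cauchy--Schwarz inequality, $\p(S>0)\ge\tau/(1+\tau)-o(1)$.
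\end{proof}

\subsection{Planes and plaques}\label{ssec:planes}

Write $x_j=f^jx$. For $i\le j$ and $0\le\nu\le d$ let
\[
\Lambda^\nu_{ij}(x)=\log\big\|\wedge^\nu Df^{j-i}(x_i)\big\|,\qquad\Lambda_{ij}=\max_\nu\Lambda^\nu_{ij}.
\]
These quantities are subadditive functions of the interval $[i,j)$. They are non-negative, since $|\det Df|=1$.

If $\hat x=(x,E)$, where $E\subset T_xM$ is a $k$-plane, we write $E_j=Df^jE$ and $\hat x_j=(x_j,E_j)$. Let $u_{ij}$ be the norm of the inverse of $Df^{j-i}:E_i\to E_j$, and let $J_{ij}=\log|\det Df^{j-i}|_{E_i}|$. Let $s_{ij}$ be the norm of the induced map $T_{x_i}M/E_i\to T_{x_j}M/E_j$. We allow $k=0$, in which case $u_{ij}=J_{ij}=0$. Elementary linear algebra gives
\begin{equation}\label{eq:wedge}
\log u_{ij}\le\Lambda^{k-1}_{ij}-J_{ij}\quad(k\geq1),\qquad\log s_{ij}\le\Lambda^{k+1}_{ij}-J_{ij}\quad(k<d).
\end{equation}

We give the bundles of $k$-planes their natural Riemannian metrics. Since $f$ is $C^2$, we can fix $\Gamma\ge3$ such that $\|\wedge^\nu Df^{\pm1}\|\le\e^\Gamma$ for all $\nu$, and such that $\Lambda^\nu_{0n}$ and $J_{0n}$ are $\e^{\Gamma n}$-Lipschitz for all $n$. For $F\subset M$ we put
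\[
\psi_{F,N}=\big(1-\e^{2\Gamma N}\dist(\cdot,F)\big)_+.
\]

Let $\omega_0\ge\dots\ge\omega_n\ge1$, and let $G_0,\dots,G_n$ be a sequence with increments in $[0,\Gamma]$. We say that $\hat x$ is \emph{$(\omega,G)$-controlled up to time $n$} if
\[
\max\big\{u_{ij}\,\e^{G_j-G_i},\;s_{ij}\big\}\le\omega_i\qquad\text{for all }0\le i\le j\le n.
\]
The next two lemmas do not use (EM). They apply equally to $f^{-1}$.

\begin{lemma}\label{lem:pert}
There is $c_*>0$ such that, if $\hat x$ is $(\omega,G)$-controlled up to time $n$ and $\sum_{j\le n}\omega_j\dist(\hat x_j,\hat y_j)\le c_*$, then $\hat y$ is $(2\omega,G)$-controlled up to time $n$.
\end{lemma}

\begin{proof}
Identify the planes at $\hat x_j$ and $\hat y_j$, and also the quotients, by isometries close to parallel transport. The one step maps and their inverses then differ by $O(\dist(\hat x_j,\hat y_j))$. Expand the product along $\hat y$ over $[i,j)$ according to the set of times at which the difference is used. The unperturbed stretch starting at $i$ contributes a factor $\omega_i$. A difference at time $l$, together with the stretch after it, contributes at most $C\omega_l\dist(\hat x_l,\hat y_l)$. So the sum of all terms is at most $\omega_i\exp\big(C\sum_l\omega_l\dist(\hat x_l,\hat y_l)\big)$.
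\end{proof}

Fix finitely many smooth charts $\varphi_\iota$, defined near the closed ball of radius $4$ in $\R^d$, such that the images of the open unit ball cover $M$. A \emph{$k$-plaque} $W$ is the image under a chart of the intersection of an affine $k$-plane with the open ball of radius $4$. We write $W(v)$ for the part coming from the ball of radius $v$, and $|X|$ for the $k$-dimensional volume of $X\subset W$. For $x\in W$ we put $\hat x=(x,T_xW)$. A \emph{coordinate plaque} is one parallel to a coordinate plane.

Coordinate $k$-vectors form a basis of $\wedge^k\R^d$. Hence, for all $x$ and $n$, there is a coordinate $k$-plaque $W$ with $x\in W(1)$ and
\begin{equation}\label{eq:coord}
J_{0n}(\hat x)\ge\Lambda^k_{0n}(x)-C.
\end{equation}
The coordinate plaques form finitely many smooth foliations of the charts. By Fubini's theorem, estimates on plaques therefore give estimates for $\p$, up to a constant factor.

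\begin{lemma}\label{lem:disc}
There is $C>0$ with the following property. Let $x\in W(3)$ and suppose that $\hat x$ is $(\omega,G)$-controlled up to time $t$. Put
\[
\epsilon_j=\sum_{i\le j}\omega_i^3\,\e^{G_i-G_t},\qquad\Omega=\sum_{j\le t}\omega_j\epsilon_j.
\]
Then the intrinsic ball of radius $(C\Omega)^{-1}$ around $x_t$ in $f^tW$ is relatively compact in $f^tW$. On this ball, the map $y_t\mapsto\hat y_j$ has derivative at most $C\epsilon_j$ for each $j\le t$.
\end{lemma}

\begin{proof}
Let $y_t$ move with unit speed in $f^tW$, starting from $x_t$. As long as the hypothesis of Lemma~\ref{lem:pert} holds, $\hat y$ is $(2\omega,G)$-controlled, and so $|\dot y_i|\le2\omega_i\e^{G_i-G_t}$. The covariant derivative of the plane $E_j$ at $y_j$ is a linear map $\dot E_j:E_j\to T_{y_j}M/E_j$. It satisfies
\[
\dot E_0=O(|\dot y_0|),\qquad\dot E_{j+1}=Df\circ\dot E_j\circ(Df|_{E_j})^{-1}+O(|\dot y_j|).
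\]
Iterating, we get $|\dot y_j|+\|\dot E_j\|\le C'\sum_{i\le j}\omega_i^2|\dot y_i|\le2C'\epsilon_j$. After a path of length $\sigma$ we thus have $\sum_j\omega_j\dist(\hat x_j,\hat y_j)\le2C'\sigma\Omega$. If $\sigma\le(C\Omega)^{-1}$ with $C$ large, this is less than $c_*/2$, and $y_0$ stays away from the boundary of $W$. The lemma follows by continuity.
\end{proof}

\section{A blocking argument along unstable discs}\label{sec:block}

In this section $\lambda\in(0,1]$ is fixed, and
\begin{equation}\label{eq:param}
\eta=\frac{\min\{\gamma,1\}}{5d+10},\qquad\delta=\min\left\{\frac\eta{100},\frac\lambda8\right\},\qquad R=\left\lceil\frac{4\Gamma}\lambda\right\rceil.
\end{equation}
A \emph{window of scale $m$} is an interval $[a,b]$ of non-negative integers with $b-a\le m^2$. Scales are integers, always assumed larger than a constant depending on $f$ and $\lambda$, and we write $\rho=\rho(m)=\e^{-\eta m}$. For $\varkappa\in\{1,2,4\}$, the window is \emph{$\varkappa$-hyperbolic} for $\hat x$ if $\hat x$ is $(\omega,G)$-controlled up to time $b$, where
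\[
\omega_i=\varkappa\,\e^{\delta(m+(a-i)_+)}
\]
and $G$ is some sequence with $G_a-G_i\ge\lambda(a-i)$ for all $i\le a$.

We denote by $\mathsf A_\sigma\Phi(z)$ the mean of $\Phi$ over the ball $B_\sigma(z)\subset M$. The next lemma allows us, inside a hyperbolic window, to replace a function of the future by this mean.

\begin{lemma}\label{lem:smooth}
Let $[a,b]$ be a window of scale $m$ which is $4$-hyperbolic for all points of a Borel set $X\subset W(3)$. Let $t\in[a,b]$, and let $X^+$ be the set of $y\in W$ such that $y_t$ is at intrinsic distance less than $2\rho$ from $f^tX$.
\begin{enumerate}
\item[(a)] For each $y\in X^+$ there is $x\in X$ with $\dist(\hat x_j,\hat y_j)\le\rho^{3/4}\e^{-\lambda(a-j)_+/2}$ for all $j\le t$.
\item[(b)] Let $0<\sigma\le\rho^3$, and let $\Phi,\Phi_*:M\to[0,1]$ be Borel functions such that $\Phi_*(y)\le\Phi(z)$ whenever $\dist(y_j,z_j)\le\sigma/\rho$ for all $0\le j\le b-t$. Then
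\[
\int_X\Phi_*\circ f^t\le\int_{X^+}\big((\mathsf A_\sigma\Phi)\circ f^t+C\e^{-\delta m}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:disc} at time $t$. Since $G_t-G_i\ge\lambda(a-i)_+$, we have
\[
\epsilon_j\le C_\lambda m^2\e^{3\delta m}\e^{-(\lambda-3\delta)(a-j)_+},\qquad\Omega\le\e^{5\delta m}\le\rho^{-1/20}.
\]
This proves (a). It also shows that, within intrinsic distance $\rho^{1/10}$ of $f^tX$, the second fundamental form of $f^tW$ and the derivative of $y_t\mapsto J_{0t}(\hat y)$ are at most $\rho^{-1/10}$.

For (b), let $D$ be an intrinsic ball of radius $\rho$ in $f^tW$ which meets $f^tX$, and let $Y=D\cap f^tX$. We claim that
\begin{equation}\label{eq:local}
\int_Y\Phi_*\le\int_D\big(\mathsf A_\sigma\Phi+C\e^{-\delta m}\big).
\end{equation}
This suffices. Indeed, up to factors $1+O(\rho^{1/2})$, all such balls have the same volume and the Jacobian of $f^{-t}$ is constant on each of them. So we may pull \eqref{eq:local} back to $W$ and integrate over the centre of $D$, which gives (b).

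\emph{Step 1: a transverse foliation at the end of the window.} From now on we count time from $t$. Thus, with $n=b-t\le m^2$, every $y\in Y$ has $u_{ij},s_{ij}\le4\e^{\delta m}$ for $0\le i\le j\le n$.

Choose $v\in[1,2]$ and a $(d-k)$-plane $P\subset\R^d$ uniformly at random. Partition $M$ into cells, the $\iota$-th cell being the image under $\varphi_\iota$ of the ball of radius $v$, with the earlier cells removed. On this cell let $\pi$ be $\varphi_\iota^{-1}$ followed by the orthogonal projection onto $P^\perp$. Fix $y\in Y$. With probability $1-O(\e^{-\delta m})$, the point $y_n$ is at distance at least $\e^{-\delta m}$ from the boundaries of the cells, and the smallest angle between $E_n$ and $\ker D\pi(y_n)$ is at least $\e^{-\delta m}$. We can therefore fix $v$ and $P$ so that these two properties hold on $Y$, after discarding a set of volume $O(\e^{-\delta m}|D|)$.

\emph{Step 2: pulling the leaves back.} For $y\in Y$ let $V_j=Df^{j-n}\ker D\pi(y_n)$. This plane is the graph of a linear map $L_j:E_j^\perp\to E_j$. The derivative is block triangular with respect to the splittings $E_j\oplus E_j^\perp$, so
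\[
\|L_j\|\le u_{jn}\|L_n\|s_{jn}+C\sum_{j\le i<n}u_{j,i+1}s_{ji}\le Cm^2\e^{3\delta m}.
\]
Compare $V_j$ with $TM/E_j$, and $TM/V_j$ with $E_j$. We find that $(y_n,V_n)$ is controlled for $f^{-1}$ up to time $n$, with $\omega_i=\e^{5\delta m}$ and $G=0$.

The level sets of $\pi$ are pieces of plaques, so Lemma~\ref{lem:disc} applies to $f^{-1}$, with $\Omega\le\e^{21\delta m}$. We obtain a disc $S_y$ of radius $\rho^{1/4}$ centred at $y$ on which $\pi\circ f^n$ is constant. On this disc, the derivatives of the maps $z\mapsto(z_j,Df^jT_zS_y)$, for $0\le j\le n$, have norms whose sum is at most $\rho^{-1/4}$.

\emph{Step 3: the holonomy.} Take exponential coordinates at the centre of $D$ and straighten the graph which represents $f^tW$. This gives coordinates $(\xi,w)\in\R^k\times\R^{d-k}$ on the ball of radius $3\rho$ in which $D\subset\{w=0\}$. They are isometric up to a factor $1+O(\rho^{1/2})$ and have second derivatives $O(\rho^{-1/10})$.

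By Step 2, each $S_y$ contains a graph $w\mapsto H_w(y)$ over $\{|w|\le\sigma\}$, of slope at most $\rho^{-1/10}$, with $H_0(y)=y$. The orbits of $y$ and $H_w(y)$ stay within $\sigma/\rho$ of each other up to time $n$. Hence $\Phi_*(y)\le\Phi(H_w(y))$.

The map $H_w$ is injective on $Y$. Indeed, if $H_w(y)=H_w(y')$, then $y_n$ and $y'_n$ lie in the same cell. The two graphs then lie in the same level set of the submersion $\pi\circ f^n$. They agree on a non-empty open and closed subset of $\{|w|\le\sigma\}$, so $y=y'$.

Locally $H_w$ is the restriction of a holonomy of the level set foliation. Its Jacobian at $y$ is $\Delta(y)/\Delta(H_w(y))$, where $\Delta=|\det\partial_\xi(\pi\circ f^n)|$. Now $\Delta$ is the product of the determinants of three maps: the projection of the $\xi$-plane to $TM/V_0$, the map $Df^n:TM/V_0\to TM/V_n$, and $D\pi$ on $TM/V_n$. By Step 2, the logarithm of each is $\rho^{-1/2}$-Lipschitz along the graph. So the Jacobian is $1+O(\rho)$.

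For $|\xi'|,|w|\le\sigma$, the $\xi$-coordinates of the points of $H_w(Y)$ lie within $\rho^2$ of $D+\xi'$. Since $\Phi\le1$, it follows that
\[
\int_Y\Phi_*\le\int_D\Phi(\xi+\xi',w)\,d\xi+O(\rho^{1/2}|D|).
\]
Averaging over $(\xi',w)$ in the ball of radius $\sigma$ gives \eqref{eq:local}.
\end{proof}

Let $F^{[\rho,n]}$ be the set of $z$ for which there is $y\in F$ with $\dist(y_j,z_j)<\rho$ for all $0\le j\le n$. In particular $F^{[\rho,0]}=F^{[\rho]}$.

\begin{lemma}\label{lem:step}
Let $[a,b]$ be a window of scale $m$ which is $2$-hyperbolic for all points of a Borel set $X\subset W(2)$. Suppose that $f^tX\subset F$, where $a+m\le t\le b$. Then there is an open set $X^*\subset W$ such that
\[
|X|\le\left(\p\big(F^{[\rho/2,\,b-t]}\big)+\e^{-\delta m/2}\right)|X^*|,
\]
and for each $y\in X^*$ there is $x\in X$ with $\dist(\hat x_j,\hat y_j)\le\rho^{1/2}\e^{-\lambda(a-j)/2}$ for all $j\le a$.
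\end{lemma}

\begin{proof}
Let $F'=F^{[\rho/2,b-t]}$ and $\phi=\mathsf A_{\rho^3}\I_{F'}$. This function is $C\rho^{-3}$-Lipschitz and its integral is at most $\p(F')+C\rho$. Lemma~\ref{lem:smooth}(b), with $\sigma=\rho^3$, $\Phi=\I_{F'}$ and $\Phi_*=\I_{f^tX}$, gives
\[
|X|\le\int_{X^+}\big(\phi\circ f^t+C\e^{-\delta m}\big).
\]
By Lemmas~\ref{lem:smooth}(a) and \ref{lem:pert}, the window $[a,t]$ is $4$-hyperbolic on $X^+$. Apply Lemma~\ref{lem:smooth} to $X^+$ and this window at time $t-m$, with $\sigma=\rho^5$, $\Phi=\phi\circ f^m$ and $\Phi_*=(\Phi-C\rho)_+$. Let $X^*$ be the resulting enlargement of $X^+$. We get
\[
|X|\le\big(\sup\mathsf A_{\rho^5}(\phi\circ f^m)+C\e^{-\delta m}\big)|X^*|.
\]
Finally, bound the indicator of a ball of radius $\rho^5$ from above by a $\rho^{-6}$-Lipschitz function supported in its $\rho^6$-neighbourhood. By (EM) and the choice of $\eta$,
\[
\mathsf A_{\rho^5}(\phi\circ f^m)\le\p(F')+C\rho+C\rho^{-5d-9}\e^{-\gamma m}\le\p(F')+C'\rho.
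\]
The distance estimate follows from the two uses of Lemma~\ref{lem:smooth}(a).
\end{proof}

The error in Lemma~\ref{lem:step} is relative to $|X^*|$. This is what makes it possible to iterate it an unlimited number of times.

\begin{proposition}\label{prop:product}
For $1\le l\le Q$, let $[a_l,b_l]$ be a window of scale $m_l$, let $a_l+m_l\le t_l\le b_l$, and let $F_l\subset M$. Assume that $a_{l+1}\ge b_l+Rm_l$ for $l<Q$. If every window is $1$-hyperbolic for all points of a Borel set $X\subset W(1)$, and $f^{t_l}X\subset F_l$ for every $l$, then
\[
|X|\le C\prod_{l=1}^Q\left(\p\big(F_l^{[\rho(m_l),\,b_l-t_l]}\big)+\e^{-\delta m_l/2}\right).
\]
\end{proposition}

\begin{proof}
Put $X_Q=X$, and let $X_{l-1}=X_l^*$ be given by Lemma~\ref{lem:step} for the $l$-th window. We check, by downward induction, that the lemma applies. Suppose that $X_l$ has been constructed and $l<Q$. Adding the distance estimates of the later windows, we find for each $y\in X_l$ a point $x\in X$ with
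\[
\dist(\hat x_j,\hat y_j)\le\sum_{l'>l}\rho(m_{l'})^{1/2}\e^{-\lambda(a_{l'}-j)/2}\le\e^{-2m_l}\e^{-\lambda(b_l-j)/2}\qquad(j\le b_l).
\]
Hence $X_l\subset W(2)$ and $f^{t_l}X_l\subset F_l^{[\rho(m_l)/2,\,b_l-t_l]}$. By Lemma~\ref{lem:pert}, the $l$-th window is $2$-hyperbolic on $X_l$. So Lemma~\ref{lem:step} bounds $|X_l|$ by $|X_{l-1}|$ times the $l$-th factor of the product. To finish, note that $|X_0|\le|W|\le C$.
\end{proof}

\section{The order of magnitude of the escape rate}\label{sec:order}

We first show that hyperbolic windows can be found whenever little expansion is lost between the pieces of an orbit and the whole. The pieces may have very different lengths. For $I=[i,j)$ we write $\Lambda^\nu_I$, $J_I$, $u_I$, $s_I$ for $\Lambda^\nu_{ij}$, $J_{ij}$, $u_{ij}$, $s_{ij}$, and we put
\[
\Sigma_I=\Lambda_I+\sum_{\nu=1}^d\Lambda_I^\nu\in[0,(d+1)\Gamma|I|].
\]

\begin{lemma}\label{lem:select}
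There are $\alpha\in(0,1/4)$, $c_1>0$, numbers $\lambda_0,\dots,\lambda_{d-1}\in(0,1]$ and integers $K_0,\dots,K_{d-1}\ge5\Gamma/\eta$, depending only on $f$, such that the following holds for all large $N$. Let $\mathcal I$ be a partition of $[0,n)$ into intervals of length at most $c_1n$ with endpoints in $N\mathbb Z$. Suppose that all its intervals are marked, except for some of length $N$ whose total length is at most $2\alpha n$. Let $x$ satisfy
\begin{equation}\label{eq:drop}
\sum_{I\in\mathcal I}\Sigma_I(x)\le\Sigma_{[0,n)}(x)+2\alpha n.
\end{equation}
Then there are $k<d$, a coordinate $k$-plaque $W$ with $x\in W(1)$, marked intervals $I_1<I_2<\cdots$ of total length at least $c_1n$, and numbers $a_l\in N\mathbb Z$, with the following property. For every choice of $t_l\in I_l$, the windows $[a_l,t_l]$, of scale $m_l=K_k|I_l|$, are $1$-hyperbolic for $\hat x$ with $\lambda=\lambda_k$. Moreover $t_l\ge a_l+m_l$ and $a_{l+1}\ge t_l+Rm_l$.
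\end{lemma}

\begin{proof}
Start with $\lambda_0=1$. Given $\lambda=\lambda_k$, let $\delta$ and $R$ be as in \eqref{eq:param}, and put
\[
c_0=\lambda/\Gamma,\qquad\delta'=\delta/(4R),\qquad K=K_k=\lceil8\Gamma R/\delta\rceil,\qquad\xi_k=c_0\delta'/100.
\]
Then let $\lambda_{k+1}=\xi_k/(8d)$. Finally, let $\alpha$ be the minimum of $\xi_k/6$ and $c_1$ the minimum of $c_0/(30RK)$, over $k<d$.

\emph{Choice of the plane.} The numbers $\bar\chi_\nu=(\Lambda_{0n}^\nu-\Lambda_{0n}^{\nu-1})/n$ are non-increasing in $\nu$, and $\bar\chi_d\le0$. Let $k\ge0$ be the least index with $\bar\chi_{k+1}<4\lambda_{k+1}$. We use the constants attached to this $k$, and we choose $W$ as in \eqref{eq:coord}.

Let $Z$ and $G$ be the continuous non-decreasing functions which vanish at $0$, are affine on each $I\in\mathcal I$, and have increments over $I$ equal to $\Lambda_I-J_I$ and $(-\log u_I)_+$, respectively. If $k=0$, take $G_i=\Gamma i$ instead. Every summand of $\Sigma$ is subadditive, so \eqref{eq:drop} holds for each summand separately. Since $J$ is additive, \eqref{eq:coord} gives
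\[
Z_n\le\Lambda_{0n}-\Lambda^k_{0n}+3\alpha n\le(4d\lambda_{k+1}+3\alpha)n\le\xi_kn.
\]
For $k\ge1$ we get in the same way, using \eqref{eq:wedge}, that $G_n\ge(\bar\chi_k-3\alpha)n$. So $G_n\ge3\lambda n$ in all cases.

Let $\ell_i$ be the length of the interval of $\mathcal I$ containing $i$. Split $[i,j)$ into whole intervals of $\mathcal I$ and at most two partial ones. By \eqref{eq:wedge},
\begin{equation}\label{eq:ZG}
\log\max\big\{u_{ij}\e^{G_j-G_i},s_{ij}\big\}\le Z_j-Z_i+2\Gamma(\ell_i+\ell_j).
\end{equation}

\emph{Choice of times.} Let $Q=n/N$, so that $Q\ge1/c_1$. The function $G_i-2\lambda i$ gains at least $\lambda n$ over $[0,n]$ and at most $\Gamma N$ between consecutive multiples of $N$. So it reaches a new maximum at $c_0Q$ or more points $v\in N\mathbb Z$, and at these points
\[
G_v-G_i\ge2\lambda(v-i)\qquad\text{for all }i\le v.
\]
By the one-sided maximal inequalities, all but $2\xi_kQ/\delta'$ points $v\in N\mathbb Z\cap[0,n]$ satisfy $Z_j-Z_i\le\delta'(j-i)$ whenever $i\le v\le j$. Discard also the points in unmarked intervals and those within $c_0n/10$ of $0$ or $n$. At least $c_0Q/2$ points $v$ with both properties remain.

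For such a $v$, let $I$ be a longest interval of $\mathcal I$ with $\dist(v,I)\le K|I|$. If this length is $N$, take the interval which contains $v$. In either case $I$ is marked. Put $m=K|I|$. Then
\[
3m\le c_0n/10,\qquad I\subset[v-2m,v+2m],\qquad\ell_i\le\max\{m,|i-v|\}/K\quad\text{for all }i.
\]
Let $a\in N\mathbb Z$ maximise $G_i-\lambda i$ over $[0,v-3m]$. Then $G_a-G_i\ge\lambda(a-i)$ for $i\le a$. Moreover
\[
2\lambda(v-a)\le G_v-G_a\le3\Gamma m+\lambda(v-a),
\]
so $v-a\le Rm$.

If $t\in I$ and $0\le i\le j\le t$, then $i$ and $j$ are within $(a-i)_++Rm$ of $v$. The right hand side of \eqref{eq:ZG} is therefore at most
\[
(2\delta'+4\Gamma/K)\big((a-i)_++Rm\big)\le\delta\big(m+(a-i)_+\big).
\]
Thus $[a,t]$ is a $1$-hyperbolic window of scale $m$, and $t\ge a+m$.

The intervals $[v-2Rm,v+2Rm]$ cover a set of length at least $c_0n/2$. By the Vitali covering lemma, some disjoint subfamily has total length at least $c_0n/6$. The corresponding intervals $I$ have total length at least $c_0n/(24RK)$, and disjointness gives $a_{l+1}\ge t_l+Rm_l$.
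\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Replacing $\eps$ by $\eps/2$, we may assume that $Q$ is a power of $2$. Let $s_0=(d+1)\Gamma+2$ and $H=s_0/\eps$. For intervals $I$ with endpoints in $N\mathbb Z$, define the subadditive quantity
\[
\Psi_I(x)=\Sigma_I(x)+HN\sum_{l:\,lN\in I}\psi(x_{lN}).
\]
Consider the following assertion.
\begin{quote}
$\mathrm S(s)$: for every $b>0$ there are $p,N_0>0$ such that, for $N$ and $\psi$ as in the theorem and every $n=QN$ with $Q$ a power of $2$, we have $\p(\Psi_{[0,n)}\ge sn)\le\e^{-bQ}$.
\end{quote}
It is trivially true for $s>s_0+H$, and $\mathrm S(s_0)$ implies the theorem. So it is enough to show that $\mathrm S(s)$ implies $\mathrm S(s-\alpha)$ whenever $s-\alpha\ge s_0$. Here $\alpha$ is the constant of Lemma~\ref{lem:select}.

Assume $\mathrm S(s)$. Put
\[
F_N=\{\psi\ge1/H\},\qquad F_\ell=\{\Psi_{[0,\ell)}\ge(s+\alpha)\ell\}\quad(\ell=2N,4N,\dots).
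\]
Note that $F_N$ contains $\{\Psi_{[0,N)}\ge(s_0-1)N\}$. For large $N$ the function $\Psi_{[0,\ell)}$ is $\e^{4\Gamma\ell}$-Lipschitz. Use $\mathrm S(s)$ for $\ell>N$ and Markov's inequality for $\ell=N$. We see that, for any given $b'$, we can choose $p$ and $N_0$ so that
\begin{equation}\label{eq:rare}
\p\big(F_\ell^{[\exp(-5\Gamma\ell)]}\big)\le\e^{-b'\ell/N}\qquad(\ell=N,2N,4N,\dots).
\end{equation}
Call a dyadic interval $[t,t+\ell)\subset[0,n)$ \emph{rare} for $x$ if $x_t\in F_\ell$.

Let $x$ satisfy $\Psi_{[0,n)}\ge(s-\alpha)n$. The points which have a rare interval of length at least $c_1n/2$ form a set of measure at most $2Q\e^{-b'c_1Q/2}$. Assume that $x$ is not one of them. Then $\Psi_{[0,n)}<(s+\alpha)n$.

Starting from $[0,n)$, keep bisecting every interval of length greater than $N$ whose two halves $I'$ both satisfy $\Psi_{I'}<(s+\alpha)|I'|$. We end with a partition $\mathcal I$ such that $\Psi_I<(s+\alpha)|I|$ for all $I\in\mathcal I$. Hence
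\[
(s-\alpha)n\le\Psi_{[0,n)}\le\sum_{I\in\mathcal I}\Psi_I<(s+\alpha)n,
\]
and this gives \eqref{eq:drop}.

Mark $I\in\mathcal I$ if $I$ or one of its halves is rare. An unmarked interval has length $N$ and satisfies $\Psi_I<(s_0-1)N\le(s+\alpha)N-N$. So the unmarked intervals have total length at most $2\alpha n$. In particular some interval is marked, and all intervals have length at most $c_1n$.

Apply Lemma~\ref{lem:select}. Let $I_l'\subset I_l$ be a rare interval with $|I_l'|\ge|I_l|/2$, and let $t_l$ be its left endpoint. We have attached to $x$ a foliation by coordinate plaques and three families of disjoint intervals with endpoints in $N\mathbb Z$, namely $(I_l)$, $(I'_l)$ and $([a_l,t_l])$. There are at most $C^Q$ possibilities for these data.

Fix one of them. Since $\rho(m_l)\le\e^{-5\Gamma|I_l'|}$, Proposition~\ref{prop:product}, \eqref{eq:rare} and Fubini's theorem show that the corresponding points $x$ form a set of measure at most
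\[
C\prod_l\left(\e^{-b'|I'_l|/N}+\e^{-\delta m_l/2}\right)\le C\,2^Q\e^{-b'c_1Q/2},
\]
provided that $N_0$ is large in terms of $b'$. Altogether,
\[
\p\big(\Psi_{[0,n)}\ge(s-\alpha)n\big)\le C^Q\e^{-b'c_1Q/2},
\]
where $C$ depends only on $f$. As $b'$ is arbitrary, $\mathrm S(s-\alpha)$ follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $p$ be given by Theorem~\ref{thm:blocks} for $\eps=b=1$. Put $\tau=1/p$, $N=\lfloor\tau/\p(A_U)\rfloor$ and $\psi=\psi_{F,N}$, where $F=\{r_U>N\}$. If $\p(U)$ is small, then $\e^{-\Gamma N}<\p(U)^\kappa$, so $\psi$ vanishes outside $\{r_{U^-}>N\}$. By Lemma~\ref{lem:one}, $\int\psi\,d\p\le p$. Therefore $\p(r_U>QN)\le\e^{-Q}$ for all $Q$, and the bound holds with $c=p$.
\end{proof}

\section{Estimates with the sharp exponent}\label{sec:sharp}

In this section $k=d^u$ and $\lambda=\min\{\chi_k,1\}$, and $\delta$, $R$ are given by \eqref{eq:param}. Windows will be hyperbolic with $G_i=\lambda i$. Let $\T_N(\alpha)$ be the set of points such that
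\[
\big|\Lambda^\nu_{ij}-(\chi_1+\dots+\chi_\nu)(j-i)\big|\le\alpha N\qquad\text{for all $\nu$ and all }0\le i\le j\le2N.
\]
Then $\p(\T_N(\alpha))\to1$ as $N\to\infty$, as one sees by applying the subadditive ergodic theorem to a finite grid of values of $i/N$ and $j/N$. For large $N$, the $2\e^{-2\Gamma N}$-neighbourhood of the complement of $\T_N(\alpha)$ does not meet $\T_N(\alpha/2)$.

If $x\in\T_N(\alpha)$, then \eqref{eq:wedge} and the identity $J_{ij}=J_{0N}-J_{0i}-J_{jN}$ give, for any $k$-plane at $x$,
\begin{equation}\label{eq:inblock}
\log\max\big\{u_{ij}\e^{\lambda(j-i)},s_{ij}\big\}\le hN-J_{0N}+3\alpha N\qquad(0\le i\le j\le N).
\end{equation}
We call $[lN,(l+1)N]$ the \emph{$l$-th block}. In both proofs below it is enough to obtain the result with a fixed multiple of $\eps$ in place of $\eps$.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
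Let $\eps$ be small, and put $\tau=\eps$ and $\beta=\eps/(R+1)$. Choose $\eps'\in(0,\eps)$ so that, for every $Q$, a set with $Q$ elements has at most $\e^{\eps\tau Q}$ subsets with at least $(1-\eps')Q$ elements. Put
\[
\alpha=\frac{\eps'\beta\delta}{20\Gamma},\qquad N=\lfloor\tau/\p(A_U)\rfloor,\qquad m=\lceil\beta N\rceil,\qquad Q=\lfloor n/N\rfloor.
\]
Enlarging $C_\eps$, we may assume that $Q\ge\Gamma/\alpha$.

Call the $l$-th block \emph{typical} for $x$ if $x_{lN}\in\T_N(\alpha)$. Apply Theorem~\ref{thm:blocks} to $\psi_{F,N}$ with $F=M\setminus\T_N(\alpha)$. It shows that, outside a set of measure $\e^{-Q}+\mathcal E_n(\alpha)$, at most $\alpha Q$ of the first $Q$ blocks are atypical and $\Lambda^k_{0n}\ge(h-\alpha)n$. For such a point $x$, choose a plaque as in \eqref{eq:coord}. Then $J_{0,QN}\ge(h-4\alpha)QN$.

Let $e_l=hN-J_{lN,(l+1)N}+3\alpha N$ for typical blocks and $e_l=2\Gamma N$ for the others. Then $e_l\ge0$ bounds the left hand side of \eqref{eq:inblock} for $i,j$ in the $l$-th block, and $\sum_{l<Q}e_l\le10\Gamma\alpha QN$. By the one-sided maximal inequality, at least $(1-\eps')Q$ indices $l$ satisfy
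\[
e_{l'}+\dots+e_l\le\tfrac12\beta\delta N(l-l'+1)\qquad\text{for all }l'\le l.
\]
For each such $l$, the window $[a_l,b_l]=[lN,(l+1)N-Rm]$, of scale $m$, is $1$-hyperbolic for $\hat x$.

Let $t_l=a_l+m$ and $N'=N-(R+1)m=b_l-t_l$. If $r_U(x)>n$, then $x_{t_l}\in F'=\{r_U>N'\}$. Since $\rho(m)<\p(U)^\kappa$, Lemma~\ref{lem:one} gives
\[
\p\big(F'^{\,[\rho(m),N']}\big)+\e^{-\delta m/2}\le\frac1{1+(1-\eps)\tau}+o(1)\le\e^{-(1-2\eps)\tau}.
\]
Apply Proposition~\ref{prop:product}, and sum over the coordinate foliations and over the possible sets of indices. We obtain
\[
\p(r_U>n)\le C\,\e^{\eps\tau Q}\,\e^{-(1-2\eps)(1-\eps)\tau Q}+\e^{-Q}+\mathcal E_n(\alpha).
\]
The theorem follows, because $\tau Q\ge n\p(A_U)-\tau$.
\end{proof}

\subsection{The lower bound}

Here we are free to discard every orbit which has an atypical block. The next lemma shows that hyperbolicity then propagates for all time. It is a form of the avalanche principle \cite{GS01}.

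\begin{lemma}\label{lem:avalanche}
Let $\alpha<\lambda/11$ and let $N$ be large. If $x\in\T_N(\alpha)$ and $J_{0N}(\hat x)\ge(h-5\alpha)N$, then $J_{N,2N}(\hat x)\ge(h-5\alpha)N$.
\end{lemma}

\begin{proof}
Let $P=\wedge^kDf^N(x)$ and $P'=\wedge^kDf^N(x_N)$. Both have norm at most $\e^{(h+\alpha)N}$, and $\|P'P\|\ge\e^{(2h-\alpha)N}$. The second singular value of $P$ is
\[
\exp\big(\Lambda_{0N}^{k-1}+\Lambda_{0N}^{k+1}-\Lambda_{0N}^k\big)\le\e^{(h-\lambda+3\alpha)N}.
\]
Let $v$ be the normalised image of a vector most expanded by $P$. These bounds imply $|P'v|\ge\frac12\e^{(h-2\alpha)N}$. By hypothesis, a unit $k$-vector representing $E_N$ lies within $2\e^{(8\alpha-\lambda)N}$ of $\pm v$. Its image under $P'$ therefore has norm at least $\frac12\e^{(h-2\alpha)N}-2\e^{(h+9\alpha-\lambda)N}$, which exceeds $\e^{(h-5\alpha)N}$.
\end{proof}

The recursion in the following proof is modelled on the proof of the Lov\'asz local lemma \cite{EL75}.

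\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Put
\[
\alpha=\delta/24,\qquad K=\lceil2\Gamma/\eta\rceil,\qquad L=2K+\lceil8\Gamma/\lambda\rceil.
\]
Take $\tau>0$ small in terms of $\eps$ and $f$, and let $N=\lfloor\tau/\p(A_U)\rfloor$. Define
\[
F_0=\{r_U\le N\}\cup\big(M\setminus\T_N(\alpha)\big),\qquad g=1-\psi_{F_0,N},\qquad F=\{g<1\}.
\]
The $\e^{-2\Gamma N}$-neighbourhood of $F$ is contained in $\{r_{U^+}\le N\}\cup(M\setminus\T_N(\alpha/2))$. By Lemma~\ref{lem:one}, its measure is at most $\tau+o(1)$.

For a coordinate $k$-plaque $W$, let $W'$ be the set of $x\in W(1)$ with $J_{0N}(\hat x)\ge(h-2\alpha)N$. By \eqref{eq:coord}, these sets cover $\T_N(\alpha)$. By Fubini's theorem and Markov's inequality, there is a set of parallel plaques, of transverse measure at least $c$, for which
\begin{equation}\label{eq:start}
|W'|\ge c\qquad\text{and}\qquad\sum_{l=0}^L|W\cap f^{-lN}F|\le C\tau.
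\end{equation}
Here $c,C>0$ depend only on $f$. Fix one of these plaques and define on it
\[
w_l=\psi_{W',N}\prod_{j=0}^{l-1}g\circ f^{jN},\qquad p_l=\int_Ww_l.
\]
If $w_l(x)>0$, then $r_U(x)>lN$. We shall prove by induction that
\begin{equation}\label{eq:rec}
p_{l+1}\ge(1-\sqrt\tau)\,p_l\quad(l\le L),\qquad p_{l+1}\ge\big(1-(1+\eps)\tau\big)\,p_l\quad(l>L).
\end{equation}
Since
\[
p_l-p_{l+1}\le\int_Ww_l\;\I_F\circ f^{lN},
\]
the first case follows from \eqref{eq:start}. Now let $l>L$, and assume \eqref{eq:rec} for all smaller indices.

Suppose that $w_l(x)>0$. Then $x\in W(2)$, $J_{0N}(\hat x)\ge(h-5\alpha)N$, and $x_{jN}\in\T_N(\alpha)$ for all $j<l$. Lemma~\ref{lem:avalanche} and \eqref{eq:inblock} give
\[
\log\max\big\{u_{ij}\e^{\lambda(j-i)},s_{ij}\big\}\le8\alpha(j-i+2N)\qquad(0\le i\le j\le lN).
\]
So the window $[(l-K)N,lN]$, of scale $KN$, is $1$-hyperbolic for $\hat x$. For $0<v<1$, apply Lemma~\ref{lem:step} with $t=lN$ to $X_v=\{w_l>v\}\cap f^{-lN}F$. Since $\rho(KN)\le\e^{-2\Gamma N}$, we get
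\[
|X_v|\le(\tau+o(1))\,|X_v^*|.
\]

Let $y\in X_v^*$, and let $x\in X_v$ be the point provided by that lemma. For $j\le l-L$,
\[
|g(x_{jN})-g(y_{jN})|\le\e^{2\Gamma N}\e^{-\lambda N(l-K-j)/2}\le\e^{-\lambda N(l-j)/4}=:\epsilon_j.
\]
In the same way, the values of $\psi_{W',N}$ at $x$ and $y$ differ by at most $\epsilon_0$. Replace the factors of $w_{l-L}(x)$ by those of $w_{l-L}(y)$ one at a time, starting with the earliest. This gives
\[
v<w_{l-L}(x)\le w_{l-L}(y)+\epsilon_0+\sum_{j<l-L}\epsilon_jw_j(y).
\]
So $X^*_v$ is contained in the set where the right hand side exceeds $v$. Integrating over $v$, we obtain
\[
p_l-p_{l+1}\le(\tau+o(1))\Big(p_{l-L}+\epsilon_0|W|+\sum_{j<l-L}\epsilon_jp_j\Big).
\]
By the inductive hypothesis $p_j\le(1-\sqrt\tau)^{j-l}p_l$, and by \eqref{eq:start} $|W|\le Cp_0$. The last bracket is therefore at most $\big((1-\sqrt\tau)^{-L}+o(1)\big)p_l$, uniformly in $l$. For small $\tau$, this proves \eqref{eq:rec}.

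Integrating over the chosen plaques, we conclude that $\p(r_U>lN)\ge C^{-1}(1-(1+\eps)\tau)^l$ for every $l$. Taking $l=\lceil n/N\rceil$ finishes the proof.
\end{proof}

\section{Applications: balls and hyperbolic examples}\label{sec:appl}

\subsection{The extremal index of a ball}

\begin{proof}[Proof of Proposition~\ref{prop:balls}]
Let $B=B_r(\zeta)$, $\mu=\p(B)$ and $\ell=\log(1/r)$. By (EM), there is $C_1\ge1$ such that
\begin{equation}\label{eq:twoballs}
\p(B\cap f^{-j}B')\le2\mu\,\p(B')
\end{equation}
for all $j\ge C_1\ell$ and all small balls $B'$ of radius at least $r$.

(a) Choose $c_2>0$ so that, for $j\le c_2\ell$, the derivative of $f^j$ varies by less than $1$ on $B_{\sqrt r}(\zeta)$, in exponential charts. Put $c_3=1/(12C_1)$ and let $j_0$ be a large constant. Suppose that $j_0\le j\le c_2\ell$ and that $f^jB$ meets $B$.

We claim that $\|Df^j(\zeta)\|>\e^{c_3j}$. Otherwise $f^j$ is $3\e^{c_3j}$-Lipschitz on $B_{\sqrt r}(\zeta)$. For $r\le r'\le\sqrt r$, it then maps $B_{r'}(\zeta)$ into the concentric ball of radius $\e^{3c_3j}r'$. Iterating, we get $f^nB\subset B_{\sqrt r}(\zeta)$ for a multiple $n$ of $j$ in $[C_1\ell,2C_1\ell]$. This contradicts \eqref{eq:twoballs}.

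Integrating along segments in the most expanded direction, we deduce that $\p(B\cap f^{-j}B)\le C\e^{-c_3j}\mu$ for all $j\le c_2\ell$. Hence $S_n=\sum_{j=1}^n\I_B\circ f^j$ satisfies $\|S_n\|_2^2\le Cn\mu$ for $n\le c_2\ell$. By the triangle inequality this extends, with a larger $C$, to $n\le3C_1\ell$. Expanding the square, we get $\sum_{j\le C_1\ell}\p(B\cap f^{-j}B)\le C\mu$.

Together with \eqref{eq:twoballs}, this gives $\|S_n\|_2^2\le Cn\mu$ for $n=q_B^2$. So $\p(r_B\le n)\ge n\mu/C$ for this $n$, and \eqref{eq:last} yields $\theta_B\ge1/C-1/q_B$.

(b) We follow the argument for slow recurrence in \cite{DFL22}. Covering $M$ by balls of radius $s$ and using (EM), we get
\[
\p\big(\dist(x,x_n)\le s\big)\le Cs^d+Cs^{-d-2}\e^{-\gamma n}.
\]
Let $c>0$ be small. If $\dist(x,x_j)\le2r$ with $1\le j\le c\ell$, then $\dist(x,x_n)\le\sqrt r$ for a multiple $n$ of $j$ in $[c\ell,2c\ell]$. Take $s$ to be a small power of $r$. It follows that the set
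\[
Y_r=\{x:\dist(x,x_j)\le2r\text{ for some }1\le j\le\ell^3\}
\]
has measure at most $r^{c'}$, for some $c'>0$. Therefore the integral of $r^{-d}\,\p(Y_r\cap B_r(\zeta))$ over $\zeta$ is summable along $r=2^{-i}$, and the integrand tends to $0$ almost everywhere along this sequence. For $r/2\le r'\le r$, the integrand bounds $1-\theta_{B_{r'}(\zeta)}$ up to a constant factor.

(c) This part is standard, compare \cite{D04}. The ball $B$ meets each local strong unstable leaf inside a disc $D$ of radius $3r$. The set $f^jD$ can be covered, with bounded overlap, by leaf discs of radius $r_j=c\min\{1,r\e^{cj}\}$ which lie in the image of the doubled disc. On each of them $f^{-j}$ has bounded distortion, and $B$ occupies a proportion $O(r/r_j)$. By absolute continuity of the strong unstable foliation,
\[
\p(B\cap f^{-j}B)\le C(\e^{-cj}+r)\mu.
\]
So the returns at times $j_0<j\le q_B$ change $\theta_B$ by $O(\e^{-cj_0})+o(1)$. For small $r$, a return at a time $j\le j_0$ is possible only if $f^j\zeta=\zeta$, and then $f^j$ may be replaced by its linear part. Now let $r\to0$, and then $j_0\to\infty$.
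\end{proof}

\subsection{Dimension drop, cover times and closest approach}

The next corollary needs only (EM). Its first part removes the logarithm from the bounds for balls in \cite{Kad15,KM20} in the compact case, and it requires no homogeneous structure.

\begin{corollary}
There are $c,C>0$ with the following properties.
\begin{enumerate}
\item[(a)] For every small ball $B$, the set of points whose forward orbit never enters $B$ has upper box dimension at most $d-c\,\p(B)$.
\item[(b)] For almost every $x$ and all small $r$, the first $Cr^{-d}\log(1/r)$ iterates of $x$ are $r$-dense in $M$.
\item[(c)] For every $\zeta$, almost every $x$ and all large $n$,
\[
\min_{1\le j\le n}\dist(f^jx,\zeta)\le C\Big(\frac{\log\log n}n\Big)^{1/d}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:balls}(a), we have $\p(r_B>n)\le C\e^{-cn\p(B)}$ for all small balls. Let $B$ have radius $r$. Every point within $\frac r2\e^{-\Gamma n}$ of the set in (a) avoids the concentric ball of radius $r/2$ up to time $n$. So this neighbourhood has volume at most $C\e^{-c'n\p(B)}$, which proves (a). For (b), apply the Borel--Cantelli lemma to $O(r^{-d})$ balls of radius $r/4$ which cover $M$, along $r=2^{-i}$. For (c), apply it along $n=2^i$.
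\end{proof}

\subsection{Systems satisfying (LD)}\label{ssec:examples}

\begin{proposition}
Condition {\rm(LD)} holds if the sum of the Oseledets spaces with positive exponents agrees almost everywhere with a continuous subbundle $E$.
\end{proposition}

\begin{proof}
The function $\Lambda^{d^u}_{0n}$ is at least the $n$-th Birkhoff sum $S_n$ of the continuous function $\log|\det Df|_E|$, whose mean is $h$. Up to an arbitrarily small uniform error, we may take this function to be Lipschitz.

Given $\alpha\in(0,1)$, apply Theorem~\ref{thm:blocks} with $\eps=\alpha/(8\Gamma)$ and $b=1$ to $\psi_{F,N}$, where $F=\{S_N\le(h-\alpha/2)N\}$. By the ergodic theorem, its hypothesis holds for some fixed large $N$. Outside a set of measure $\e^{-Q}$, fewer than $\eps Q$ of the first $Q$ blocks start in $F$, and then $S_{QN}\ge(h-3\alpha/4)QN$.
\end{proof}

Consequently \eqref{eq:expected} holds at \emph{every} point, with the EI given by Proposition~\ref{prop:balls}(c), for the following volume preserving $C^2$ systems.
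\begin{itemize}
\item Anosov diffeomorphisms, in any dimension.
\item Exponentially mixing partially hyperbolic diffeomorphisms whose central exponents are all non-positive or all positive.
\end{itemize}
The second class contains the time one maps of contact Anosov flows \cite{L04} and the exponentially mixing affine maps of compact homogeneous spaces with non-trivial centre direction. It also contains all exponentially mixing partially hyperbolic diffeomorphisms with one-dimensional centre, such as those in the open sets recently found by Tsujii and Zhang \cite{TZ26}.

\begin{thebibliography}{AFLV11}

\bibitem[ABV00]{ABV00} J. F. Alves, C. Bonatti and M. Viana, \emph{SRB measures for partially hyperbolic systems whose central direction is mostly expanding}, Invent. Math. \textbf{140} (2000).

\bibitem[AFLV11]{AFLV11} J. F. Alves, J. M. Freitas, S. Luzzatto and S. Vaienti, \emph{From rates of mixing to recurrence times via large deviations}, Adv. Math. \textbf{228} (2011).

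\bibitem[BDT18]{BDT18} H. Bruin, M. F. Demers and M. Todd, \emph{Hitting and escaping statistics: mixing, targets and holes}, Adv. Math. \textbf{328} (2018).

\bibitem[BY11]{BY11} L. A. Bunimovich and A. Yurchenko, \emph{Where to place a hole to achieve a maximal escape rate}, Israel J. Math. \textbf{182} (2011).

\bibitem[DFL22]{DFL22} D. Dolgopyat, B. Fayad and S. Liu, \emph{Multiple Borel--Cantelli Lemma in dynamics and MultiLog Law for recurrence}, J. Mod. Dyn. \textbf{18} (2022).

\bibitem[DHY21]{DHY21} C. Davis, N. Haydn and F. Yang, \emph{Escape rate and conditional escape rate from a probabilistic point of view}, Ann. Henri Poincar\'e \textbf{22} (2021).

\bibitem[DKR24]{DKR24} D. Dolgopyat, A. Kanigowski and F. Rodriguez Hertz, \emph{Exponential mixing implies Bernoulli}, Ann. of Math. (2) \textbf{199} (2024); arXiv:2106.03147.

\bibitem[Dol04]{D04} D. Dolgopyat, \emph{Limit theorems for partially hyperbolic systems}, Trans. Amer. Math. Soc. \textbf{356} (2004).

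\bibitem[DY06]{DY06} M. F. Demers and L.-S. Young, \emph{Escape rates and conditionally invariant measures}, Nonlinearity \textbf{19} (2006).

\bibitem[EL75]{EL75} P. Erd\H{o}s and L. Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, in: Infinite and finite sets, North-Holland, 1975.

\bibitem[FFT15]{FFT15} A. C. M. Freitas, J. M. Freitas and M. Todd, \emph{Speed of convergence for laws of rare events and escape rates}, Stochastic Process. Appl. \textbf{125} (2015).

\bibitem[FP12]{FP12} A. Ferguson and M. Pollicott, \emph{Escape rates for Gibbs measures}, Ergodic Theory Dynam. Systems \textbf{32} (2012).

\bibitem[GS01]{GS01} M. Goldstein and W. Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. (2) \textbf{154} (2001).

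\bibitem[GS19]{GS19} S. Gou\"ezel and L. Stoyanov, \emph{Quantitative Pesin theory for Anosov diffeomorphisms and flows}, Ergodic Theory Dynam. Systems \textbf{39} (2019).

\bibitem[HY20]{HY20} N. Haydn and F. Yang, \emph{Local escape rates for $\phi$-mixing dynamical systems}, Ergodic Theory Dynam. Systems \textbf{40} (2020).

\bibitem[Kad15]{Kad15} S. Kadyrov, \emph{Exceptional sets in homogeneous spaces and Hausdorff dimension}, Dyn. Syst. \textbf{30} (2015).

\bibitem[Kel12]{K12} G. Keller, \emph{Rare events, exponential hitting times and extremal indices via spectral perturbation}, Dyn. Syst. \textbf{27} (2012).

\bibitem[KL09]{KL09} G. Keller and C. Liverani, \emph{Rare events, escape rates and quasistationarity: some exact formulae}, J. Stat. Phys. \textbf{135} (2009).

\bibitem[KM20]{KM20} D. Kleinbock and S. Mirzadeh, \emph{Dimension estimates for the set of points with non-dense orbit in homogeneous spaces}, Math. Z. \textbf{295} (2020); arXiv:1710.04898.

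\bibitem[Liv04]{L04} C. Liverani, \emph{On contact Anosov flows}, Ann. of Math. (2) \textbf{159} (2004).

\bibitem[Pli72]{Pl72} V. A. Pliss, \emph{On a conjecture of Smale}, Differ. Uravn. \textbf{8} (1972).

\bibitem[PU17]{PU17} M. Pollicott and M. Urba\'nski, \emph{Open conformal systems and perturbations of transfer operators}, Lecture Notes in Math. 2206, Springer, 2017.

\bibitem[TZ26]{TZ26} M. Tsujii and Z. Zhang, \emph{Perturbation of the time-1 map of a generic volume-preserving 3-dimensional Anosov flow}, arXiv:2604.18891, 2026.

\end{thebibliography}

\end{document}
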